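# The Approximation Threshold of Amplify-and-Forward Beamforming in Layered Relay Networks with Nonnegative Gains

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a layered Gaussian network in which $n$ relays, arranged in $L$ layers, scale and forward what they receive under individual power constraints. The channel gains and the scaling factors are nonnegative. The optimal scaling factors are known for one layer, and this paper determines how closely the optimal rate can be approached in polynomial time for more layers. First, we give a closed-form scheme that is within $\frac12\log((n+1)(L+1))$ bits of the optimum for all channel gains. Second, we show that its leading constant is best possible: for every $\epsilon>0$ there is a fixed $L$ for which it is NP-hard to distinguish an optimal rate of at least $(\frac12-\epsilon)\log n$ bits from one of at most $1/n$ bits. Hence, unless P = NP, the smallest gap attainable in polynomial time over networks of bounded depth is $\frac12\log n$ to first order. A logarithmic gap is already unavoidable with two layers. The hardness results use polynomially bounded channel gains and remain valid when the relays may apply signed or complex factors. In particular, they establish the intractability conjectured by Agnihotri, Jaggi, and Chen.

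## I. Introduction

Amplify-and-forward (AF), also called analog network coding, asks each relay only to rescale its received signal. Its rate depends strongly on the scaling factors, since a relay forwards noise along with the signal. For a single layer of relays with individual power constraints, Jing and Jafarkhani [1] found the optimal factors. For several layers, Marić, Goldsmith, and Médard [2] showed that transmitting near full power performs well when every relay receives a strong signal, and Liu and Cai [3] relaxed this condition.

The problem for general channel gains was studied by Agnihotri, Jaggi, and Chen. They conjectured that it is computationally hard, and noted that they had no proof [4, Remark 4]. For layered networks they arrived at the maximization of ratios of posynomials, and proposed a greedy scheme [5] and a relay selection scheme [6], with guarantees for particular classes of networks. For one layer, the best single relay is within $O(\log n)$ bits of optimal AF [7]. These works leave open whether the multi-layer problem is hard, and how much rate an efficient algorithm must lose.

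In this paper we answer both questions for nonnegative gains, which is the posynomial setting of [5], [6]. For bounded depth there is a sharp transition when the optimal signal-to-noise ratio (SNR) is of order $n$. Above it, a threshold rule attains an $\Omega(1/n)$ fraction of the optimal SNR. Below it, attaining any nonvanishing SNR is NP-hard, even when the optimum is $n^{1-\epsilon}$.

Several ingredients have earlier counterparts. Threshold activation of relays appears in cooperative broadcasting [8], and our estimate of the accumulated noise is of the same type as that in [2]. Independent sets were used to prove hardness of multiuser power control in [9]. In our setting all nodes carry the same message, so the conflicts must be created by forwarded noise alone. We do this with the two-point sampler of [10], and then apply the inapproximability theorem of Håstad [11] and Zuckerman [12].

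Section II describes the model. Section III gives the scheme, and Section IV proves the matching hardness. Section V compares two simpler schemes, and Section VI concludes. The propositions are proved in the appendices.

*Notations*: Logarithms are to base 2. The $\ell_1$ and $\ell_2$ norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\mathbb F_q$ is the field with $q$ elements. The size of a largest independent set of a graph is denoted by $\alpha$.

## II. System Model

The network has a source node $0$ in layer $0$, a total of $n$ relays in layers $1,\dots,L$, and a destination $d$ in layer $L+1$. The channel gain from node $j$ to node $i$ is a rational number $h_{ij}\ge0$, which is zero unless $j$ is in the layer just before $i$. The source sends $X_0\sim\mathcal N(0,1)$. Node $i\ne0$ receives

$$Y_i=\sum_j h_{ij}X_j+Z_i,$$

where the $Z_i$ are standard Gaussian, independent of each other and of $X_0$. Relay $i$ sends $X_i=\beta_iY_i$. The vector $\beta$ is *feasible* if $\mathbb E|X_i|^2\le1$ for every relay. Other power limits and noise variances can be absorbed into the channel gains.

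Let $s_i$ and $\sigma_i$ be the coefficients of $X_0$ in $Y_i$ and $X_i$, respectively, so that $\sigma_0=1$ and $\sigma_i=\beta_is_i$. For feasible $\beta$, every relay satisfies

$$|\sigma_i|\le\frac{|s_i|}{\sqrt{\mathbb E|Y_i|^2}}\le\min\{1,|s_i|\}.\tag{1}$$

Let $t_i$ be the coefficient of $Z_i$ in $Y_d$, so that $t_d=1$. The end-to-end SNR and rate are

$$\Gamma(\beta)=\frac{|s_d|^2}{\sum_{i\ne0}|t_i|^2},\qquad R(\beta)=\frac12\log\big(1+\Gamma(\beta)\big).\tag{2}$$

**Definition 1.** The optimal SNR $\Gamma_+$ is the maximum of $\Gamma(\beta)$ over feasible nonnegative $\beta$. The optimal rate is $R_+=\frac12\log(1+\Gamma_+)$. The maximum of $\Gamma(\beta)$ over feasible complex $\beta$, with circularly symmetric signals, is denoted by $\Gamma_{\mathbb C}$.

The optimum over signed real factors lies between $\Gamma_+$ and $\Gamma_{\mathbb C}$. Our goal is to find the smallest gap $R_+-R(\beta)$ that a polynomial-time algorithm can guarantee.

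## III. A Polynomial-Time Scheme

### A. Bounding the Optimal SNR

**Definition 2.** For a set $A$ of nodes, the *coherent amplitude* at node $i$ is $a_i(A)=\sum_{j\in A}h_{ij}$.

This quantity gives both an upper and a lower bound.

**Proposition 1.** If $0\in A$ and $d\notin A$, then

$$\Gamma_+\le\sum_{i\notin A}a_i(A)^2.$$

*Proof:* See Appendix A. ∎

**Proposition 2.** Let $\theta>0$. Suppose that $A$ contains $0$ and $d$, and that $a_i(A)^2\ge\theta$ for all $i\in A\setminus\{0\}$. Set

$$\beta_i=\frac{2a_i(A)}{2a_i(A)^2+1}\tag{3}$$

for relays in $A$, and $\beta_i=0$ for the others. Then $\beta$ is feasible and

$$\frac1{1+\Gamma(\beta)}\le\frac{L+1}{\theta+1/2}.$$

*Proof:* See Appendix B. ∎

### B. Choosing the Active Relays

The following algorithm finds a threshold at which both propositions apply.

**Algorithm 1**

1. Set $\theta_0=\infty$.
2. For each node $i$ of layers $1,\dots,L+1$, in order, compute
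$$\theta_i=\max_j\ \min\Big\{\theta_j,\ \Big(\sum_{j':\,\theta_{j'}\ge\theta_j}h_{ij'}\Big)^2\Big\},\tag{4}$$
where $j$ and $j'$ range over the layer before $i$.
3. Let $\theta=\theta_d$. If $\theta=0$, output $\beta=0$. Otherwise output the factors of Proposition 2 for $A=\{i:\theta_i\ge\theta\}$.

**Theorem 1.** Algorithm 1 runs in polynomial time, using $O(n^2)$ arithmetic operations and comparisons. Its output is feasible and satisfies

$$R(\beta)\ge R_+-\frac12\log\big((n+1)(L+1)\big).$$

*Proof:* After the previous layer is sorted by $\theta_j$, the sums in (4) are prefix sums. This gives the operation count. Each finite $\theta_i$ is the square of a sum of channel gains, so all numbers have polynomial length.

Consider $A'=\{i:\theta_i>\theta\}$, which contains $0$ and not $d$. Let $i\notin A'$. If the layer before $i$ does not meet $A'$, then $a_i(A')=0$. Otherwise, let $j$ have the smallest $\theta_j$ among the nodes of $A'$ in that layer. By (4),

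$$\theta\ge\theta_i\ge\min\{\theta_j,\ a_i(A')^2\}.$$

Since $\theta_j>\theta$, we obtain $a_i(A')^2\le\theta$. Proposition 1 now gives $\Gamma_+\le(n+1)\theta$, which proves the theorem when $\theta=0$.

Suppose $\theta>0$. For $i\in A\setminus\{0\}$, a maximizer $j$ in (4) has $\theta_j\ge\theta$. Every $j'$ in the corresponding sum therefore belongs to $A$, and $a_i(A)^2\ge\theta$. By Proposition 2, $\beta$ is feasible and

$$1+\Gamma_+\le(n+1)(\theta+1/2)\le(n+1)(L+1)\big(1+\Gamma(\beta)\big).\qquad∎$$

*Distributed implementation*: Each node can evaluate (4) from its incoming channel gains and one number announced by each node of the previous layer. Once the destination broadcasts $\theta$, each relay can evaluate (3) locally.

## IV. Hardness of Approximation

We use the following result in its standard gap form.

**Fact 1** ([11], [12]). For every fixed $\delta\in(0,1/2)$, given a graph on $v$ vertices, it is NP-hard to distinguish $\alpha\ge v^{1-\delta}$ from $\alpha\le v^\delta$.

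We call these the *large case* and the *small case*. Graphs of bounded size can be solved directly, so we may assume that $v$ exceeds any fixed constant.

### A. Encoding a Graph in a Relay Stage

Fix a graph on $v$ vertices and a prime $q$ with $64v^3\le q\le128v^3$. Such a prime exists by Bertrand's postulate and can be found in time polynomial in $v$. By a *line* we mean one of the $q^2$ nonvertical lines of $\mathbb F_q^2$, each of which has $q$ points.

For each vertex $u$, create a *collector* $(u,p)$ for every point $p\in\mathbb F_q^2$, and a *combiner* $(u,\ell)$ for every line $\ell$. Define a matrix with rows indexed by combiners and columns by collectors:

$$M_{(u,\ell),(u',p)}=\begin{cases}1,&u'=u,\\ q^2,&u'\text{ is adjacent to }u\text{ and }p\in\ell,\\0,&\text{otherwise.}\end{cases}$$

A combiner can average the noises of the $q^2$ collectors of its own vertex. It also hears a few collectors of each adjacent vertex very strongly, and their noise can destroy this averaging.

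**Definition 3.** Given complex factors $\beta_j$ for the collectors, associate with combiner $i$ the vector $w_i=(M_{ij}|\beta_j|)_j$. Its *averaging gain* is $\kappa_i=\|w_i\|_1/\|w_i\|_2$, with $\kappa_i=0$ if $w_i=0$.

Activating the collectors of a largest independent set equally gives $\kappa_i=q$ at $\alpha q^2$ combiners. No choice of factors does much better.

**Proposition 3.** For all complex collector factors, $\sum_i\kappa_i\le(\alpha+1)q^3$.

*Proof:* See Appendix C. ∎

**Definition 4.** A *stage* consists of an input node, the collectors, the combiners, and an output node, in four consecutive layers. Its channel gains are as follows.

- Each collector hears the input node with gain $1/q$.
- Combiner $i$ hears collector $j$ with gain $2M_{ij}/q$.
- The output node hears each combiner with gain $g/q^2$, where $g=1/\lceil\sqrt v\,\rceil$.

No other links enter the collectors, the combiners, or the output node.

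**Proposition 4.** Let $\tau=18v^{2\delta-1}$, and suppose that the input node sends $X_{\rm in}$ with $\mathbb E|X_{\rm in}|^2\le1$.

1. In the large case, there are feasible nonnegative factors for which the output node receives a positive multiple of $X_{\rm in}+W$. Here $W$ is a linear combination of the noises of the collectors, combiners, and output node, and $\mathbb EW^2\le\tau$.
2. In the small case, all feasible complex factors give $|s_{\rm out}|^2\le\tau|\sigma_{\rm in}|^2$.

*Proof:* See Appendix D. ∎

Thus a stage is a nearly noiseless link in the large case, and it attenuates the signal polynomially in the small case.

### B. Two-Layer Case

**Theorem 2.** Fix $\epsilon\in(0,1/7)$. For networks with two relay layers, it is NP-hard to distinguish

$$\Gamma_+\ge n^{1/7-\epsilon}\qquad\text{from}\qquad\Gamma_{\mathbb C}\le n^{-(1/7-\epsilon)}.$$

This holds even if every channel gain is a ratio of integers not exceeding $n$.

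*Proof:* Take $\delta=\epsilon$, and use one stage with the source as input node and the destination as output node. Then $n=2vq^2\le2^{15}v^7$, and the channel gains have the stated form. For large $v$,

$$1/\tau=v^{1-2\epsilon}/18\ge n^{1/7-\epsilon}.$$

By Proposition 4, $\Gamma_+\ge1/\tau$ in the large case. In the small case, (2) and $t_d=1$ give $\Gamma(\beta)\le|s_d|^2\le\tau$ for every feasible complex $\beta$. ∎

Optimal AF is therefore strongly NP-hard with two layers, whether the factors are nonnegative, real, or complex. Layered networks are a special case of those in [4], so this proves the hardness conjectured there. By [1], two is the smallest possible number of layers.

### C. Multi-Layer Case

We now connect stages in series and in parallel. A series connection multiplies the attenuations of the small case, while the inverse SNRs of the large case only add to first order. A parallel connection then raises the SNR of the large case in proportion to the network size.

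**Theorem 3.** For every $\epsilon\in(0,1)$ and $c>0$ there is an integer $L=O((1+c)/\epsilon)$ such that, for networks with $L$ relay layers, it is NP-hard to distinguish

$$\Gamma_+\ge n^{1-\epsilon}\qquad\text{from}\qquad\Gamma_{\mathbb C}\le n^{-c}.$$

This holds even if every channel gain is a ratio of integers not exceeding $n$.

*Proof:* Take $\delta=1/8$, so that $\tau\le v^{-1/2}$ for large $v$. Set

$$b=\lceil5/\epsilon\rceil,\qquad T=\lceil4b+2c(2b+8)\rceil,\qquad m=v^b.$$

A *chain* consists of $T$ stages. The first has the source as its input node, and the output node of each stage is a relay that serves as the input node of the next stage, if there is one. Use $m^2$ chains that share only the source. The destination hears the last node of each chain with gain $1/m$. The network is constructed in polynomial time, has $L=3T$, and for large $v$ satisfies

$$n=m^2T(2vq^2+1)\le v^{2b+8}.$$

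Its channel gains have the stated form.

In the large case, use the factors of Proposition 4 in every stage. Let each output node send $(X_{\rm in}+W)/\sqrt{1+\tau}$, which has power at most 1. The last node of each chain then sends $\sigma X_0$ plus noise, where $\sigma^2=(1+\tau)^{-T}\ge1/2$ for large $v$. These noises are independent across chains, and each has variance at most $1-\sigma^2\le1/2$. Hence

$$\Gamma_+\ge\frac{m^2\sigma^2}{1/2+1}\ge\frac{m^2}3\ge v^{2b-1}\ge n^{1-9/(2b+8)}\ge n^{1-\epsilon}.$$

In the small case, take any feasible complex $\beta$. By (1) and Proposition 4, every stage has $|\sigma_{\rm out}|^2\le\tau|\sigma_{\rm in}|^2$. Thus $|s_d|\le m\tau^{T/2}$, and

$$\Gamma(\beta)\le m^2\tau^T\le v^{2b-T/2}\le v^{-c(2b+8)}\le n^{-c}.\qquad∎$$

Combining the two bounds gives the threshold.

**Theorem 4.** Assume P ≠ NP, and let $\lambda\ge0$. The following are equivalent.

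1. For every fixed $L$, some polynomial-time algorithm finds a feasible nonnegative $\beta$ with $R(\beta)\ge R_+-\lambda\log n-O_L(1)$ on all networks with $L$ layers.
2. $\lambda\ge1/2$.

*Proof:* Theorem 1 gives the algorithm for $\lambda\ge1/2$. For $\lambda<1/2$, apply Theorem 3 with $c=1$ and $0<\epsilon<1-2\lambda$. In the large case, the algorithm would return a rate of at least

$$\Big(\frac{1-\epsilon}2-\lambda\Big)\log n-O_L(1),$$

so $\Gamma(\beta)>1$ for large $n$. In the small case, $\Gamma(\beta)\le1/n$. Since (2) can be evaluated in polynomial time, this would distinguish the two cases. ∎

## V. Sub-optimal Schemes

Two simpler rules do not attain the gap of Theorem 1.

1. **Full-power transmission.** Take one layer of two relays, with incoming gains $H$ and $1$, and with both outgoing gains equal to $H$. At full power, $s_d\le2H$, while the second relay delivers noise of variance $H^2/2$. Thus $\Gamma\le8$. Proposition 2, applied to the first relay alone, gives $1+\Gamma\ge H^2/2$. The loss is unbounded even for $n=2$.

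2. **Best single route.** Take two layers of $r$ relays each. Let all gains between the two layers be $1$, and let all gains from the source and to the destination be $H$. Every single route has $\Gamma\le1$. With all relays at full power, $\Gamma\to r^3$ as $H\to\infty$. Routing can therefore lose $\frac32\log n-O(1)$ bits, three times the optimal gap.

## VI. Conclusion

We have determined the approximability of AF beamforming in layered networks with nonnegative gains and bounded depth. A closed-form threshold rule loses at most $\frac12\log n+O(1)$ bits, and no smaller leading constant is attainable in polynomial time unless P = NP. The same constant holds when the allowed depth grows as $n^{o(1)}$.

For unrestricted depth, our bounds show that the best gap is $\Theta(\log n)$, with a leading constant between $1/2$ and $1$ that we have not determined. We also have not determined the best constant for each individual depth $L\ge2$. The hardness results cover signed and complex factors, whereas the guarantee of Theorem 1 is relative to the nonnegative optimum.

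## VII. Appendices

### A. Proof of Proposition 1

Fix a feasible nonnegative $\beta$. The *weight* of a path is the product of the channel gains of its links and the factors of its interior nodes. All weights are nonnegative, and $s_i$ is the total weight of the paths from $0$ to $i$.

Group the paths from $0$ to $d$ by their first node $i$ outside $A$ and by its predecessor $j\in A$. The portion up to $j$ stays in $A$. The total weight of these portions, including the factor $\beta_j$ when $j$ is a relay, is at most $\sigma_j$, because we have omitted only paths of nonnegative weight. The portions from $i$ onward, including the factor $\beta_i$ when $i$ is a relay, have total weight $t_i$. Since $\sigma_j\le1$,

$$s_d\le\sum_{i\notin A}t_i\sum_{j\in A}h_{ij}\sigma_j\le\sum_{i\notin A}t_i\,a_i(A).$$

The Cauchy–Schwarz inequality and (2) complete the proof. ∎

### B. Proof of Proposition 2

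Write $a_i=a_i(A)$ and $\rho=2\theta/(2\theta+1)$. For this proof, also define $\beta_d$ by (3), with $X_d=\beta_dY_d$ and $\sigma_d=\beta_ds_d$. We show by induction on $k$ that each $i\in A$ in layer $k$ satisfies

$$\mathbb EX_i^2\le1\qquad\text{and}\qquad\sigma_i\ge\rho^k.$$

This holds for the source. For $k\ge1$, only nodes of $A$ transmit to $i$. The triangle inequality in $L^2$ and the independence of $Z_i$ give $\mathbb EY_i^2\le a_i^2+1$. Therefore

$$\mathbb EX_i^2\le\frac{4a_i^2(a_i^2+1)}{(2a_i^2+1)^2}\le1,\qquad
\sigma_i\ge\beta_ia_i\rho^{k-1}=\frac{2a_i^2}{2a_i^2+1}\rho^{k-1}\ge\rho^k.$$

This proves feasibility. At the destination, $\beta_d^2\,\mathbb EY_d^2\le1$, so

$$\frac{\Gamma(\beta)}{1+\Gamma(\beta)}=\frac{s_d^2}{\mathbb EY_d^2}\ge\sigma_d^2\ge\rho^{2(L+1)}\ge1-\frac{2(L+1)}{2\theta+1},$$

where the last step is Bernoulli's inequality. Rearranging gives the claim. ∎

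### C. Proof of Proposition 3

We first record the standard two-point sampling bound [10].

**Lemma 1.** A set $P$ of $K\ge1$ points of $\mathbb F_q^2$ is missed by at most $q^3/K$ lines.

*Proof:* Let $\ell$ be a uniformly random line and $N=|\ell\cap P|$. Each point lies on $\ell$ with probability $1/q$. Two distinct points both lie on $\ell$ with probability $1/q^2$ if their first coordinates differ, and with probability $0$ otherwise. Hence $\operatorname{Var}N\le\mathbb EN=K/q$. Chebyshev's inequality gives $\Pr(N=0)\le q/K$. ∎

*Proof of Proposition 3:* Put $K=8vq$, which is at most $q^2$. For each vertex $u$, let $\mu_u$ be the $K$-th largest of the numbers $|\beta_{(u,p)}|$. Define

$$I=\{u:\mu_u>\mu_{u'}\text{ for every neighbor }u'\text{ of }u\}.$$

This is an independent set, so $|I|\le\alpha$. For each $u\notin I$, choose a neighbor $u'$ with $\mu_{u'}\ge\mu_u$. Then choose a set $P_u$ of $K$ points $p$ with $|\beta_{(u',p)}|\ge\mu_u$.

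Every $w_i$ has at most $q^2+vq$ nonzero entries. By the Cauchy–Schwarz inequality,

$$\kappa_i\le\sqrt{q^2+vq}\le q+v.\tag{5}$$

We divide the combiners $i=(u,\ell)$ into three classes.

1. *$u\in I$.* By (5), these contribute at most
$$\alpha q^2(q+v)\le\alpha q^3+v^2q^2\le(\alpha+1/64)q^3.$$

2. *$u\notin I$ and $\ell$ misses $P_u$.* By Lemma 1, there are at most $vq^3/K=q^2/8$ such combiners. By (5), they contribute at most $q^3/4$.

3. *$u\notin I$ and $\ell$ meets $P_u$.* Here $w_i$ has an entry of at least $q^2\mu_u$, so $\|w_i\|_2\ge q^2\mu_u$. Consider the $K$ largest entries belonging to $u$, together with the nonzero entries belonging to its neighbors. There are at most $K+vq=9vq$ of them, so their sum is at most $3\sqrt{vq}\,\|w_i\|_2$. The remaining nonzero entries number at most $q^2$ and are each at most $\mu_u$, so their sum is at most $\|w_i\|_2$. Thus $\kappa_i\le4\sqrt{vq}$. There are at most $vq^2$ combiners in this class, and $q\ge64v^3$, so they contribute at most
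$$4v^{3/2}q^{5/2}\le q^3/2.$$

The three contributions add up to less than $(\alpha+1)q^3$. ∎

### D. Proof of Proposition 4

*Large case.* Let $I$ be a largest independent set. Give the factor $1/2$ to all collectors and combiners of vertices in $I$, and the factor $0$ to the other collectors and combiners. An active collector has power at most $(q^{-2}+1)/4\le1$.

Since $I$ is independent, an active combiner $i=(u,\ell)$ receives nothing from the collectors of other vertices. Hence

$$Y_i=\frac1q\sum_p\Big(\frac{X_{\rm in}}q+Z_{(u,p)}\Big)+Z_i=X_{\rm in}+N_u+Z_i,$$

where the $N_u=q^{-1}\sum_pZ_{(u,p)}$ are independent with unit variance. The combiner's transmit power is at most $3/4$. The output node receives $(g\alpha/2)(X_{\rm in}+W)$, where

$$W=\frac1\alpha\sum_{u\in I}N_u+\frac1{\alpha q^2}\sum_{u\in I}\sum_\ell Z_{(u,\ell)}+\frac2{g\alpha}Z_{\rm out}.$$

Using $\alpha\ge v^{1-\delta}$ and $g\ge1/(2\sqrt v)$, we obtain

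$$\mathbb EW^2=\frac1\alpha+\frac1{\alpha q^2}+\frac4{g^2\alpha^2}\le2v^{\delta-1}+16v^{2\delta-1}\le\tau.$$

*Small case.* Take any feasible complex factors. At combiner $i$, the triangle inequality and the independence of the collector noises give

$$|s_i|\le\frac2{q^2}\|w_i\|_1|\sigma_{\rm in}|,\qquad \mathbb E|Y_i|^2\ge\frac4{q^2}\|w_i\|_2^2.$$

By (1), $|\sigma_i|\le\kappa_i|\sigma_{\rm in}|/q$. This also holds when $w_i=0$, since then $s_i=0$. Proposition 3 now yields

$$|s_{\rm out}|\le\frac g{q^2}\sum_i|\sigma_i|\le g(\alpha+1)|\sigma_{\rm in}|\le2v^{\delta-1/2}|\sigma_{\rm in}|.$$

Squaring gives the claim. ∎
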